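\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LCP}{\mathrm{LCP}}
\DeclareMathOperator{\sign}{sign}

\title{\bf A superlinear lower bound for finding the sink of\\ a realizable unique sink orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $M\in\R^{n\times n}$ and $q\in\R^n$, the linear complementarity problem $\LCP(q,M)$ asks for $x,w\ge 0$ with $w=q+Mx$ and $x^\top w=0$. When $M$ is a P-matrix, the signs of the basic variables orient the $n$-cube of complementary bases so that every face has a unique sink, and the sink of the whole cube is the solution. The unique sink orientations that arise in this way are called realizable. Schurr and Szab\'o proved that a deterministic algorithm needs $\Omega(n^2/\log n)$ vertex evaluations to find the sink of an arbitrary unique sink orientation. However, their orientations need not be realizable, and to our knowledge no superlinear bound has been known for realizable ones. We prove that $\Omega((n/\log n)^{4/3})$ evaluations are necessary for realizable orientations. In particular, this many pivots are required on some P-matrix LCP by every deterministic principal pivoting method that is guided by the signs of the basic variables, whatever its memory and computing power. The proof is a direct construction of a P-matrix that contains $\Theta(n/\log n)$ triangular problems on overlapping sets of variables and presents them to the algorithm one at a time.
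\end{abstract}

\section{Introduction}\label{sec:intro}

For $M\in\R^{n\times n}$ and $q\in\R^n$, we write $\LCP(q,M)$ for the problem
\[
\text{find } x,w\in\R^n \text{ such that }\quad w=q+Mx,\quad x\ge0,\quad w\ge0,\quad x^\top w=0 .
\]
It has exactly one solution for every $q$ if and only if $M$ is a \emph{P-matrix}, that is, all principal minors of $M$ are positive \cite{stw58}. No polynomial algorithm is known for this case; see \cite{mvv26} for a recent account.

Principal pivoting methods move among the $2^n$ complementary bases, and many of them use only the signs of the basic variables. Stickney and Watson \cite{sw78} observed that for a P-matrix these signs orient the edges of the $n$-cube so that every face has exactly one sink. Szab\'o and Welzl \cite{sw01} studied such \emph{unique sink orientations} abstractly and measured an algorithm by its number of \emph{vertex evaluations}. An evaluation reveals the directions of the $n$ edges at a vertex of the algorithm's choice. The model also covers linear programming \cite{gs06}.

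Two kinds of lower bounds are classical. For particular pivot rules there are P-matrix LCPs that require exponentially many steps \cite{mu78,mo02}. For all deterministic algorithms at once, Schurr and Szab\'o \cite{ss04} proved a bound of $\Omega(n^2/\log n)$ evaluations, but only for abstract orientations. The distinction matters. An orientation is \emph{realizable} if it comes from a P-matrix LCP, and only $2^{\Theta(n^3)}$ of the doubly exponentially many unique sink orientations are realizable \cite{fgks14}. Weber and Widmer \cite{ww23} pointed out that the known nontrivial lower bounds against all algorithms rely on orientations that are not realizable. They also exhibited a natural class of orientations in which realizability reduces the number of evaluations from $n$ to $O(\log^2 n)$. This leaves the question of whether $O(n)$ evaluations suffice for all realizable orientations.

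We answer this question in the negative.

\begin{theorem}\label{thm:main}
Let $m\ge2$, $\ell=\lfloor 4\log_2 m\rfloor+1$ and $n\ge 9m^3\ell$. For every deterministic algorithm there is a realizable orientation of the $n$-cube such that none of the first $m^4$ vertices evaluated by the algorithm is the sink. Hence $\Omega((n/\log n)^{4/3})$ evaluations are needed to find the sink of a realizable orientation.
\end{theorem}

The outline of our adversary comes from \cite{ss04}. It works in stages. In each stage it keeps most of the relevant edges outgoing, and then it hides the sink behind a pattern, on $O(\log n)$ coordinates, that the algorithm has not tried. Thus a stage uses up far fewer coordinates than evaluations. In an abstract orientation, the face behind the pattern can be reoriented at will for the next stage. This is not possible for an LCP, where the matrices of two opposite facets differ only in rank one. All stages must coexist in one P-matrix, and the algorithm must not learn about a later stage by experimenting with an earlier one. Most of the paper is devoted to these two requirements.

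We review the model in Section~\ref{sec:uso} and give a convenient form of the LCP in Section~\ref{sec:switch}. The construction occupies Sections~\ref{sec:force}--\ref{sec:combine}. In Section~\ref{sec:force} we show how a single rank-one term forces prescribed patterns on an ordered list of groups of coordinates. In Section~\ref{sec:tree} we treat one stage, which is described by a labelled tree. In Section~\ref{sec:share} we place many trees in one triangular matrix, and in Section~\ref{sec:combine} we add the mechanism that switches between them. Theorem~\ref{thm:main} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:remarks} contains concluding remarks.

We write $[k]=\{1,\dots,k\}$, and $A_{WW}$ for the principal submatrix of $A$ indexed by $W$. In Sections~\ref{sec:share} and~\ref{sec:combine} the symbols $O$, $o$ and $\sim$ refer to a parameter $\eps\downarrow0$, with the dimension and all other data fixed. As the cube is finite, one sufficiently small $\eps$ serves all of its vertices.

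\section{LCP and unique sink orientations}\label{sec:uso}

Let $M$ be a P-matrix. For every vertex $s\in\{\pm1\}^n$, the equation $w=q+Mx$ has a unique solution with
\[
x_i=0\ \text{ if } s_i=+1,\qquad w_i=0\ \text{ if } s_i=-1 .
\]
The other one of $x_i,w_i$ is the \emph{$i$-th basic variable} at $s$. We assume that no basic variable at any vertex is zero. The edge of the cube at $s$ in direction $i$ is \emph{outgoing} if the $i$-th basic variable is negative. We record this by a vector $p(s)\in\{\pm1\}^n$, with $p_i(s)=-s_i$ if the edge is outgoing and $p_i(s)=s_i$ otherwise. Thus $p_i(s)$ is the value of coordinate $i$ at the head of the edge.

\medskip\noindent{\bf Definition}\hspace{2mm}
A map $p:\{\pm1\}^n\to\{\pm1\}^n$ is a \emph{realizable orientation} if it arises in this way from a P-matrix $M$ and a vector $q$. An \emph{evaluation} of the vertex $s$ returns $p(s)$.

\medskip
We use two standard facts. First, every nonempty face of a realizable orientation has exactly one vertex with no outgoing edge inside that face \cite{sw78}. For the whole cube, this vertex is the \emph{sink}. Second, exchanging the roles of $x_i$ and $w_i$ for any set of indices (a principal pivot) turns a P-matrix LCP into a P-matrix LCP. This is a theorem of Tucker; see \cite{cps92}.

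\section{Switched systems}\label{sec:switch}

Fix a \emph{reference vertex} $u\in\{\pm1\}^n$ and let $U=\mathrm{diag}(u)$. We say that coordinate $i$ is \emph{wrong} at the vertex $s$ if $s_i\ne u_i$, and we denote the set of wrong coordinates by $W=W(s)$.

\medskip\noindent{\bf Definition}\hspace{2mm}
For $c\in\R^n$ and $A\in\R^{n\times n}$, the \emph{switched system} $(c,A)$ assigns to each vertex $s$ the linear equations
\begin{equation}\label{eq:switch}
z=c+Ay,\qquad y_i=\begin{cases}u_iz_i,& i\in W,\\ 0,& i\notin W.\end{cases}
\end{equation}
The system is \emph{regular} if $I-UA$ is a P-matrix.

\medskip
The equations \eqref{eq:switch} reduce to $(I-UA)_{WW}\,y_W=(Uc)_W$. Hence a regular system has a unique solution at each vertex, and this solution is linear in the \emph{input} $c$. We denote it by $z[c],y[c]$, suppressing $s$.

\begin{theorem}\label{thm:switch}
If $(c,A)$ is regular and $z[c]$ has no zero entry at any vertex, then $s\mapsto\sign z[c]$ is a realizable orientation.
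\end{theorem}

\begin{proof}
Put $M=I-UA$, $q=Uc$, $x=-y$ and $w=Uz-y$. Then $w=q+Mx$. For $i\notin W$ we have $x_i=0$ and $w_i=s_iz_i$, and for $i\in W$ we have $w_i=0$ and $x_i=s_iz_i$. Now exchange $x_i$ and $w_i$ for all $i$ with $u_i=-1$. The result is a P-matrix LCP whose $i$-th basic variable at $s$ is $s_iz_i$.
\end{proof}

\section{Forcing an ordered list of groups}\label{sec:force}

Let $J_1,\dots,J_\mu$ be disjoint sets of coordinates, which we call \emph{groups}. A set of coordinates is \emph{correct} at $s$ if it contains no wrong coordinate. The first incorrect group in the list, if there is one, is the \emph{leading group} at $s$. A coordinate is \emph{locked} at $s$ if it belongs to a group that precedes the leading group. If all groups are correct, then all their coordinates are locked. We denote by $u^J$ the vector that agrees with $u$ on $J$ and is zero elsewhere.

Let $(c,A)$ be regular, let $r>0$, and let $\rho(y)$ be a linear form that involves only coordinates in the groups. Our first condition is
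\begin{description}
\item[(F1)] $\rho(y[u^J])>0$ at every vertex with leading group $J$.
\end{description}
At such a vertex, define
\begin{equation}\label{eq:Lambda}
\Lambda=\frac{r-\rho(y[c])}{\rho(y[u^J])},\qquad \hat z=z[c+\Lambda u^J],\qquad \hat y=y[c+\Lambda u^J].
\end{equation}
So $\Lambda$ is the unique number for which $\rho(\hat y)=r$. If there is no leading group, put $\hat z=z[c]$. Our second condition is
\begin{description}
\item[(F2)] At every vertex, $\Lambda>0$ if it is defined, and $\hat z_i\ne0$ for all unlocked $i$.
\end{description}

\begin{theorem}\label{thm:force}
Assume (F1) and (F2). Let $p_i(s)=u_i$ if $i$ is locked at $s$, and $p_i(s)=\sign\hat z_i$ otherwise.
\begin{description}
\item[(i)] The map $p$ is a realizable orientation.
\item[(ii)] All groups are correct at its sink.
\end{description}
\end{theorem}

\begin{proof}
(i) For small $\tau>0$ put $v=\sum_{j}\tau^j u^{J_j}$, and consider the switched system
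\begin{equation}\label{eq:forced}
z=c+Ay+\tau^{-\mu-1}\bigl(r-\rho(y)\bigr)\,v .
\end{equation}
Brackets continue to refer to the matrix $A$. The matrix of \eqref{eq:forced} is a rank-one modification of $A$, and by the matrix determinant lemma its principal minor for $W$, in the definition of regularity, is
\[
\det (I-UA)_{WW}\cdot\bigl(1+\tau^{-\mu-1}\rho(y[v])\bigr).
\]
If $J$ is correct, then $z[u^J]=u^J$ and $y[u^J]=0$. Hence $\rho(y[v])=0$ when all groups are correct, and $\rho(y[v])=\tau^j(\rho(y[u^{J_j}])+O(\tau))$ when $J_j$ leads. By (F1), the system \eqref{eq:forced} is regular for small $\tau$. Its solution is
\[
z=z[c]+\lambda\sum_k\tau^k z[u^{J_k}],\qquad\text{where}\quad
\lambda=\frac{r-\rho(y[c])}{\tau^{\mu+1}+\rho(y[v])}.
\]
Let $\tau\downarrow0$. If $J_j$ leads, then $\lambda\tau^k$ tends to $+\infty$ for $k<j$, to $\Lambda$ for $k=j$, and to $0$ for $k>j$. If all groups are correct, then $\lambda=r\tau^{-\mu-1}$ and every $\lambda\tau^k$ tends to $+\infty$. In both cases $u_iz_i\to+\infty$ for locked $i$, and $z_i\to\hat z_i$ for unlocked $i$. Now apply Theorem~\ref{thm:switch}.

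(ii) Consider the face on which all groups are correct. On this face all coordinates of the groups are locked, so no edge leaves it. Its sink is therefore the sink of the cube.
\end{proof}

\section{Realizing labelled trees}\label{sec:tree}

In this section we treat a single stage. Let $Y_1,\dots,Y_m$ be disjoint nonempty sets of coordinates.

\medskip\noindent{\bf Definition}\hspace{2mm}
A \emph{labelled tree} on $Y_1,\dots,Y_m$ has its root at level $1$ and all its leaves at level $m$. Each node $v$ at level $a$ has a label $\pi^v\in\{\pm1\}^{Y_a}$. A node that is not a leaf either has one child, or \emph{tests} one coordinate $i\in Y_a$ and has one child for each value of $s_i$. Each level contains at most one testing node. A vertex $s$ determines a path from the root to a leaf, and the \emph{output} $\pi(s)$ is the concatenation of the labels on this path.

\medskip
The following theorem shows that an adversary who answers according to a tree can keep all edges of one level outgoing.

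\begin{theorem}\label{thm:online}
Suppose that $m$ vertices are presented one at a time. One can answer each of them on arrival so that, at the end, there are a labelled tree and a level $a$ with the following properties.
\begin{description}
\item[(i)] The answer to each presented vertex $s$ is $\pi(s)$.
\item[(ii)] Level $a$ has no testing node, and $\pi(s)=-s$ on $Y_a$ for each presented vertex $s$.
\end{description}
\end{theorem}

\begin{proof}
We maintain a tree satisfying (i) and a set of \emph{intact} levels, each satisfying (ii). For the first vertex $s$, take a path labelled by $-s$ and call all levels intact.

When a further vertex $s$ arrives, follow its path. If the label equals $-s$ on every intact level, leave the tree unchanged. Otherwise let $a$ be the first intact level where this fails, let $v$ be the node reached at that level, and choose $i\in Y_a$ with $s_i=\pi^v_i$. Remove $a$ from the intact levels. If $a<m$, make $v$ test $i$. Its old child is used for the value $-\pi^v_i$, and its new child starts a path labelled by $-s$. Finally, answer with the output of the resulting tree.

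Every earlier vertex whose path meets $v$ has $i$-th coordinate $-\pi_i^v$, because level $a$ was intact. So the earlier outputs do not change. The remaining intact levels satisfy (ii) also for $s$. At most $m-1$ levels are removed in total, so one remains.
\end{proof}

Next we show that the output of a tree is the sign vector of a triangular switched system, with control of the magnitudes on one level.

\begin{theorem}\label{thm:tree}
Let a labelled tree, a reference vertex $u$ and a number $B\ge1$ be given. Let $G$ be a set $Y_a$ whose level has no testing node. Then there are affine forms $f_i(y)$, for $i\in Y_1\cup\dots\cup Y_m$, each involving only tested coordinates of earlier levels, such that the solution of the switched system $z_i=f_i(y)$ satisfies the following at every vertex $s$.
\begin{description}
\item[(i)] $\sign z=\pi(s)$.
\item[(ii)] For $i\in G$, the number $u_iz_i$ is within $\frac12$ of $1$ if $\pi_i(s)=u_i$, and within $\frac12$ of $-B$ otherwise.
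\end{description}
\end{theorem}

\begin{proof}
Let $\gamma>0$ be small. Level by level, we construct the forms $f_i$ together with an affine form $\chi_v$ for each node $v$. If $v$ is at level $a$, then $\chi_v$ involves only tested coordinates of earlier levels. Its value at the solution is $1+O(\gamma^{m+2-a})$ if $v$ is on the path of $s$, and $O(\gamma^{m+2-a})$ if not. At the root we take $\chi=1$.

Let $i\in Y_a$, and let the sums below run over the nodes $v$ at level $a$. If $i$ is not tested and $i\notin G$, put $f_i=\sum_v\pi_i^v\chi_v$. If $i\in G$, use the same sum with the terms for which $\pi_i^v\ne u_i$ multiplied by $B$. If $i$ is tested by the node $v_0$, put
\[
f_i=\pi_i^{v_0}\chi_{v_0}+\gamma^{m+1-a}\sum_{v\ne v_0}\pi_i^v\chi_v .
\]
In the last case $z_i=\pi_i^{v_0}+O(\gamma^{m+2-a})$ if $v_0$ is on the path, and $z_i=\gamma^{m+1-a}(\pi_i(s)+O(\gamma))$ if not. So (i) and (ii) hold at level $a$ for small $\gamma$.

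An only child inherits the form $\chi$ of its parent. The children of $v_0$ for $s_i\ne u_i$ and for $s_i=u_i$ receive the forms $\pi_i^{v_0}u_iy_i$ and $\pi_i^{v_0}(f_i-u_iy_i)$, respectively. The form of the child selected by $s_i$ has value $\pi_i^{v_0}z_i$, and the other has value $0$. This gives the required estimate at level $a+1$.
\end{proof}

\section{Sharing coordinates among many trees}\label{sec:share}

From now on $m$ and $\ell$ are as in Theorem~\ref{thm:main}, and $K=m^3$ is the number of stages. The stages will overlap. We keep them from interfering by using straight lines in a grid as unique shortest paths, an idea familiar from lower bounds for distance preservers \cite{ce06}.

To each point $(a,b)\in[2m]\times[4m^2]$ we assign a set of $\ell$ coordinates, called a \emph{cell}. The cells are disjoint, and $X$ denotes their union. We also take disjoint sets $H_2,\dots,H_K$ of $\ell$ further coordinates each, and put $H_1=\emptyset$. Until Section~\ref{sec:lower}, $n$ denotes the total number of these coordinates, so $n\le 9m^3\ell$, and they are numbered $1,\dots,n$.

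A \emph{line} is a set $\{(a,b_0+\sigma a):a\in[2m]\}$ with $b_0\in[2m^2]$ and slope $\sigma\in[m]$. There are $2m^3$ lines, and each point lies on at most $m$ of them.

\medskip\noindent{\bf Definition}\hspace{2mm}
A \emph{plan} consists of a reference vertex $u$ and, for each $k\in[K]$,
\begin{enumerate}
\item a line $\mathcal L_k$, of slope $\sigma_k$, different from $\mathcal L_1,\dots,\mathcal L_{k-1}$;
\item a labelled tree on $m$ cells of $\mathcal L_k$, ordered by increasing $a$, none of which is one of $G_1,\dots,G_{k-1}$;
\item one of these $m$ cells, denoted by $G_k$, whose level has no testing node.
\end{enumerate}
The \emph{display} $\pi^k(s)\in\{\pm1\}^X$ of stage $k$ equals the output of the $k$-th tree on its $m$ cells, equals $-u$ on $G_1\cup\dots\cup G_{k-1}$, and equals $+1$ elsewhere.

\medskip
Fix a plan. We use the constants
\begin{equation}\label{eq:const}
\alpha=2\ell,\qquad r=(K+1)\alpha,\qquad B_k=r+2\ell+\sum_{j>k}\beta_j,\qquad \beta_k=2\ell B_k,
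\end{equation}
defined downwards from $k=K$. Put $V=27m^4$ and $L=5V$. For a coordinate $i$ in the cell at $(a,b)$, define
\begin{align*}
\eta_k(i)&=(2m+1)(2\sigma_kb-\sigma_k^2a)-a\cdot\mathbf 1[(a,b)\notin\mathcal L_k]-kL,\\
h_k(i)&=\eta_k(i)+\frac{i}{3n}\cdot\mathbf 1[i\in G_1\cup\dots\cup G_{k-1}].
\end{align*}
The integer $\eta_k$ is constant on each cell $G$, and we denote its value there by $\eta_k(G)$. Note that
\begin{equation}\label{eq:sep}
|\eta_k(i)+kL|\le V\qquad\text{and}\qquad|h_k(i)+kL|\le V .
\end{equation}

\begin{theorem}\label{thm:share}
There are a matrix $N\in\R^{X\times X}$ and inputs $c^1,\dots,c^K\in\R^X$, depending on $\eps$, such that $N$ is strictly triangular after ordering the cells by $a$, and the switched systems with matrix $N$ satisfy the following at every vertex.
\begin{description}
\item[(i)] The solution $z^k=z[c^k]$ has $z_i^k=\eps^{h_k(i)}(\zeta_i^k+o(1))$, where $\zeta^k$ does not depend on $\eps$ and $\sign\zeta^k=\pi^k(s)$. On $G_1\cup\dots\cup G_{k-1}$ we have $\zeta^k=-u$. For $i\in G_k$, the number $g_i=u_i\zeta_i^k$ is within $\frac12$ of $1$ if $\pi_i^k(s)=u_i$, and within $\frac12$ of $-B_k$ otherwise.
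\item[(ii)] For $j\le k$, the solution $z[\eps^{\eta_k(G_j)}u^{G_j}]$ equals its input on $G_j$, and its $i$-th entry is $o(\eps^{h_k(i)})$ for $i\notin G_j$.
\end{description}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:tree} to the $k$-th tree, with $G=G_k$ and $B=B_k$. On the other coordinates of $X$ use the constant forms $-u_i$ or $+1$, as in the display. Write the resulting system as $z=b^k+N^ky$, and let $\zeta^k$ be its solution. Define
\[
c_i^k=\eps^{h_k(i)}b_i^k,\qquad N_{i'i}=\sum_{k'=1}^K\eps^{\eta_{k'}(i')-\eta_{k'}(i)}N^{k'}_{i'i}.
\]
If $N^{k'}_{i'i}\ne0$, then the cells of $i$ and $i'$ are at points $(a,b)$ and $(a',b')$ of $\mathcal L_{k'}$ with $a<a'$. This shows that $N$ is strictly triangular.

Fix $k$, and divide each $z_i$ and $y_i$ by $\eps^{\eta_k(i)}$. In the rescaled matrix, the exponent of $\eps$ multiplying a nonzero entry $N_{i'i}^{k'}$ is
\[
(2m+1)(\sigma_{k'}-\sigma_k)^2(a'-a)+a'\cdot\mathbf 1[(a',b')\notin\mathcal L_k]-a\cdot\mathbf 1[(a,b)\notin\mathcal L_k].
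\]
This is $0$ if $k'=k$. It is at least $2m+1-a\ge1$ if the slopes differ, and it equals $a'-a\ge1$ if the lines are distinct and parallel. So the rescaled matrix is $N^k+O(\eps)$.

(i) Rescale by $h_k$ instead of $\eta_k$. These agree on the cells of the $k$-th tree and differ by at most $\frac13$ elsewhere. The matrix becomes $N^k+O(\eps^{2/3})$ and the input becomes $b^k$. The solution of a triangular system depends continuously on its data, so the rescaled solution tends to $\zeta^k$.

(ii) The columns of $N^k$ indexed by $G_j$ vanish, since the $k$-th tree tests no coordinate of $G_j$. After rescaling by $\eta_k$, the solution is therefore $u^{G_j}+O(\eps)$, which gives the estimate. The equality on $G_j$ holds because each entry depends only on its own input and on cells with smaller $a$.
\end{proof}

\section{Combining the stages}\label{sec:combine}

We now associate an orientation with the plan. The groups, in order, are
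\[
G_1,\ H_2,\ G_2,\ H_3,\ \dots,\ H_K,\ G_K .
\]
At a vertex $s$, let $d$ be the largest index for which $H_d$ is correct. It exists because $H_1=\emptyset$. If $G_j$ is incorrect, let $i_j$ be its smallest wrong coordinate. The idea is that a correct $H_k$ switches on stage $k$, which then overrides all earlier stages.

\medskip\noindent{\bf Definition}\hspace{2mm}
The \emph{orientation of the plan} is the following map $p$. For locked $i$, put $p_i(s)=u_i$. For unlocked $i$, the default values are
\[
p_i(s)=\pi_i^d(s)\ \text{ if } i\in X,\qquad p_i(s)=+1\ \text{ if } i\notin X .
\]
They are subject to three exceptions.
\begin{description}
\item[(A)] \emph{$G_j$ leads and $d=j$.} If no wrong coordinate $i\in G_j$ has $\pi_i^j(s)=u_i$, then $p(s)=u$ on $G_j$.
\item[(B)] \emph{$G_j$ leads and $d>j$.} Then $p_i(s)=u_i$ for all $i\in G_j$ with $i>i_j$. The same holds for $i=i_j$ if $i_j$ is the only wrong coordinate of $G_j$.
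\item[(C)] \emph{$H_j$ leads.} Then $p(s)=u$ on $H_j$. If $u$ has the same value $\theta$ on all wrong coordinates of $H_j$, then in addition $p_i(s)=-\theta\pi_i^j(s)$ for each unlocked $i\in X$ such that
\begin{description}
\item[(C1)] $d<j$, or
\item[(C2)] $d>j$, the group $G_j$ is incorrect, and $h_j(i)-h_d(i)<h_j(i_j)-h_d(i_j)$.
\end{description}
\end{description}

For the lower bound, the precise form of (B) and (C) is unimportant. What matters is that they do not refer to stages that the algorithm has not reached.

\begin{theorem}\label{thm:plan}
The orientation of every plan is realizable, and all groups are correct at its sink.
\end{theorem}

\begin{proof}
We define a regular system and a form $\rho$ to which Theorem~\ref{thm:force} applies, with $r$ as in \eqref{eq:const}.

\medskip\noindent\emph{The system.}
Let $\delta=\eps^{3KL}$ and $F=1/(2\delta)$. With the abbreviation $t_k=1-\sum_{i\in H_k}u_iy_i$, let $(c,A)$ be the system
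\begin{equation}\label{eq:base}
z_i=Ft_k\quad(i\in H_k),\qquad z_X=\sum_{k=1}^Kt_kc^k+Ny_X .
\end{equation}
The matrix $I-UA$ is block triangular. Its block on $H_k$ is $(I+Fuu^\top)_{H_kH_k}$, which is positive definite, and its block on $X$ is triangular with unit diagonal. So the system is regular. Put
\[
\rho(y)=\sum_{k=1}^K\eps^{-\eta_k(G_k)}\sum_{i\in G_k}y_i
+\sum_{k=2}^K\Bigl(\alpha\sum_{i\in H_k,\ u_i=1}y_i+\beta_k\sum_{i\in H_k,\ u_i=-1}y_i\Bigr).
\]

\noindent\emph{Preliminary estimates.}
Fix a vertex $s$, and let
\[
\Gamma_k=\sum_{j=1}^K\ \sum_{i\in G_j\cap W}\eps^{-\eta_j(G_j)}u_iz_i^k
\]
be the contribution of $z^k$ to $\rho$. By Theorem~\ref{thm:share}(i) and \eqref{eq:sep}, a term coming from $G_j$ has an exponent of $\eps$ within $2V$ of $(j-k)L$. Recall that $L=5V$. The terms with $j>k$ tend to $0$, and those with $j=k$ tend to the numbers $g_i$. Those with $j<k$ tend to $-\infty$, fastest for the smallest $j$ and, within $G_j$, for the smallest $i$. Moreover,
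\begin{equation}\label{eq:subsum}
-\tfrac34\beta_k\le\sum_{i\in S}g_i\le\tfrac34\alpha\qquad\text{for all }S\subseteq G_k .
\end{equation}
Consequently $\Gamma_k\le\frac34\alpha+o(1)$ at every vertex, and
\begin{subequations}
\begin{align}
\Gamma_k&=\sum_{i\in G_k\cap W}g_i+o(1)&&\text{if $G_1,\dots,G_{k-1}$ are correct,}\label{eq:Ga}\\
\Gamma_k&\sim-\eps^{h_k(i_j)-\eta_j(G_j)}&&\text{if $j<k$ is the first index with $G_j$ incorrect.}\label{eq:Gb}
\end{align}
\end{subequations}
All $\Gamma_k$ and all $z_i^k$ are $O(\eps^{-KL-V})$.

Consider the solution of \eqref{eq:base}. We have $t_k=1/(1+F|H_k\cap W|)$, which is $1$ if $H_k$ is correct and $O(\delta)$ otherwise. Also $z_X=\sum_kt_kz^k$. By \eqref{eq:sep},
\begin{equation}\label{eq:default}
z_i[c]\sim z_i^d\ \text{ for } i\in X,\qquad z_i[c]>0\ \text{ for } i\notin X .
\end{equation}
Thus $z[c]$ has the default signs. This settles the vertices with no leading group.

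Write $\rho(y[c])=\sum_kC_k$, where $C_k$ is $t_k\Gamma_k$ plus the terms of $\rho$ belonging to $H_k$. If $H_k$ is correct, then $C_k=\Gamma_k$. Otherwise $-\beta_k-o(1)\le C_k\le\alpha+o(1)$. Hence
\begin{equation}\label{eq:R}
r-\rho(y[c])\ge\alpha-o(1),\qquad R_j:=r-\sum_{k\ne j}C_k\ge2\alpha-o(1).
\end{equation}
In particular, (F1) implies $\Lambda>0$. If $j<d$ is the first index with $G_j$ incorrect, then by \eqref{eq:Gb} the term $C_d$ dominates all the others, so
\begin{equation}\label{eq:Q}
r-\rho(y[c])\sim R_j\sim Q:=\eps^{h_d(i_j)-\eta_j(G_j)}\longrightarrow\infty .
\end{equation}
It remains to verify (F1) and to compute the signs of $\hat z$.

\medskip\noindent{\bf 1. The group $G_j$ leads.}
Then $d\ge j$. Let $\nu=|G_j\cap W|$. An input on $G_j$ does not affect the coordinates outside $X$. Theorem~\ref{thm:share}(ii) with $k=j$, together with \eqref{eq:sep}, gives
\[
\rho(y[u^{G_j}])=\eps^{-\eta_j(G_j)}(\nu+o(1)),
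\]
which proves (F1). If $d=j$, all $C_k$ are bounded, and if $d>j$, then \eqref{eq:Q} applies. In both cases $\Lambda=O(\eps^{\eta_d(G_j)})$. By Theorem~\ref{thm:share}(ii) with $k=d$, the relations \eqref{eq:default} remain true for $\hat z$ outside $G_j$. On $G_j$ we have $u_i\hat z_i=u_iz_i[c]+\Lambda$.

\begin{description}
\item[1.1] $d=j$. By \eqref{eq:Ga}, for $i\in G_j$,
\begin{equation}\label{eq:A}
\nu\,\eps^{-\eta_j(G_j)}u_i\hat z_i=R_j+\sum_{i'\in G_j\cap W}(g_i-g_{i'})+o(1).
\end{equation}
Here $C_k=o(1)$ for $k<j$, and $H_k$ is incorrect for $k>j$. So
\[
4\ell-o(1)\le R_j\le r+\sum_{k>j}\beta_k+o(1)=B_j-2\ell+o(1).
\]
Suppose that $\pi_i^j(s)=u_i$, or that no wrong $i'\in G_j$ has $\pi_{i'}^j(s)=u_{i'}$. Then every difference in \eqref{eq:A} is at least $-1$, and \eqref{eq:A} is positive. Otherwise one difference is at most $-B_j$ and the others are at most $1$, so \eqref{eq:A} is negative. These are the default signs with exception (A).

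\item[1.2] $d>j$. Now $\Lambda\sim\eps^{h_d(i_j)}/\nu$ and $u_iz_i[c]\sim-\eps^{h_d(i)}$ for $i\in G_j$, and $h_d$ is strictly increasing on $G_j$. So $u_i\hat z_i$ is negative for $i<i_j$, positive for $i>i_j$, and negative for $i=i_j$ if $\nu\ge2$.

If $\nu=1$, we use the equation $\rho(\hat y)=r$. Each of $H_2,\dots,H_K$ contributes at most $\alpha$ to $\rho(\hat y)$. The groups $G_k$ with $j<k<d$ contribute nonpositive amounts, $G_d$ contributes at most $\frac34\alpha+o(1)$, and the later groups $G_k$ contribute $o(1)$. The total is less than $r$, so $\hat y_{i_j}=u_{i_j}\hat z_{i_j}>0$. This gives (B).
\end{description}

\noindent{\bf 2. The group $H_j$ leads.}
Let $\nu_+$ and $\nu_-$ be the numbers of wrong coordinates of $H_j$ with $u_i=1$ and $u_i=-1$, respectively. By \eqref{eq:subsum} and \eqref{eq:Ga}, the numbers
\[
\kappa_+=\alpha-\Gamma_j,\qquad\kappa_-=\beta_j+\Gamma_j
\]
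have positive finite limits.

First take the input $u^{H_j}$, so that the constant terms of \eqref{eq:base} are absent. The value $v_\pm$ of $u_iz_i$ at a coordinate of $H_j$ with $u_i=\pm1$ is $1\pm Ft$, where $t=\nu_-v_--\nu_+v_+$. Thus $v_++v_-=2$ and $(\nu_++\delta)v_+=(\nu_-+\delta)v_-$, so both values are positive. On $X$ the solution is $tz^j$. Therefore
\[
\rho(y[u^{H_j}])=\kappa_+\nu_+v_++\kappa_-\nu_-v_->0,
\]
which is (F1).

Now take the input $c+\Lambda u^{H_j}$. The numbers $t_k$ with $k\ne j$, and the values on the other sets $H_k$, are the same as for the input $c$. Write $t$ for the new value of $t_j$, and $v_\pm=\Lambda\pm Ft$ for the values of $u_i\hat z_i$ on $H_j$. The equations $t=1-\nu_+v_++\nu_-v_-$ and $\rho(\hat y)=r$ become
\[
(\nu_++\delta)v_+-(\nu_-+\delta)v_-=1,\qquad
\kappa_+\nu_+v_++\kappa_-\nu_-v_-=R_j-\Gamma_j .
\]
With $\Delta=\kappa_-\nu_-(\nu_++\delta)+\kappa_+\nu_+(\nu_-+\delta)>0$, the solution is
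\[
v_+=\frac{(R_j-\Gamma_j)(\nu_-+\delta)+\kappa_-\nu_-}{\Delta},\qquad
v_-=\frac{(R_j-\Gamma_j)(\nu_++\delta)-\kappa_+\nu_+}{\Delta}.
\]
By \eqref{eq:R} we have $R_j-\Gamma_j>\kappa_+$. So both values are positive, and $\sign\hat z=u$ on $H_j$. Furthermore,
\begin{equation}\label{eq:t}
t=\delta(v_+-v_-)=\frac{\delta}{\Delta}\bigl((R_j+\beta_j)\nu_--(R_j-\alpha)\nu_+\bigr),
\end{equation}
and
\begin{equation}\label{eq:mix}
\hat z_i=z_i^d\,(1+o(1))+tz_i^j\qquad\text{for } i\in X .
\end{equation}

If $\nu_+$ and $\nu_-$ are both positive, then $t=O(\delta\eps^{-KL-V})$. So $tz_i^j=o(1)$, and the signs on $X$ are the default ones. Otherwise $u$ has a common value $\theta$ on the wrong coordinates of $H_j$, and \eqref{eq:t} reads
\[
t=-\frac{R_j-\alpha}{\kappa_+}\ \text{ if }\theta=1,\qquad
t=\frac{R_j+\beta_j}{\kappa_-}\ \text{ if }\theta=-1 .
\]
In particular, $t$ has sign $-\theta$ and is bounded away from zero. There are three cases.

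\begin{description}
\item[2.1] $d<j$. By \eqref{eq:sep}, the second term of \eqref{eq:mix} dominates for every $i$. This is (C1).

\item[2.2] $d>j$ and $G_j$ is correct. Only $G_{j+1},\dots,G_K$ contribute to the numbers $\Gamma_k$, so $R_j$ and $t$ are $O(\eps^{(j+1-d)L-2V})$. Hence $tz_i^j=O(\eps^{-dL+2V})=o(z_i^d)$, and the signs are the default ones.

\item[2.3] $d>j$ and $G_j$ is incorrect. By \eqref{eq:Q} we have $t\sim-\theta Q/\kappa$, where $\kappa=\kappa_+$ if $\theta=1$ and $\kappa=\kappa_-$ if $\theta=-1$. Since $\eta_j(G_j)=h_j(i_j)$, the two terms of \eqref{eq:mix} have the exponents
\[
h_d(i)\qquad\text{and}\qquad h_j(i)+h_d(i_j)-h_j(i_j).
\]
The fractional part of $h_d(i)-h_j(i)$ is $i/(3n)$ on $G_j\cup\dots\cup G_{d-1}$ and $0$ elsewhere. So the exponents differ unless $i=i_j$, and the smaller one determines the sign as stated in (C2).

For $i=i_j$ we get
\[
\eps^{-h_d(i)}u_i\hat z_i=-\frac{\kappa+\theta g_i}{\kappa}+o(1).
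\]
Let $\Sigma$ be the sum of $g_{i'}$ over the other wrong coordinates of $G_j$. Then $\kappa+\theta g_i$ tends to $\alpha-\Sigma$ if $\theta=1$, and to $\beta_j+\Sigma$ if $\theta=-1$. Both are positive by \eqref{eq:subsum}. So $\hat z_i$ has sign $-u_i=\pi_i^d(s)$, which is the default.
\end{description}

We have verified (F1) and (F2) for small $\eps$, and the signs of $\hat z$ agree with $p$ on all unlocked coordinates. Theorem~\ref{thm:force} completes the proof.
\end{proof}

\section{Proving the lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Surplus coordinates can be handled by adding an identity block to $M$ and entries $1$ to $q$. So it suffices to work with the coordinates of Section~\ref{sec:share}. We may assume that the algorithm makes at least $m^4=Km$ evaluations. We answer the first $Km$ of them in $K$ stages of $m$ evaluations each, and build a plan as we go. Since $2^\ell>m^4$, on any set of $\ell$ coordinates there is always a pattern that no vertex evaluated so far has used. Stage $k$ has three steps.

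\begin{description}
\item[1.] If $k\ge2$, define $u$ on $H_k$ to be a pattern not used so far. Choose a line $\mathcal L_k$ that has not been chosen before and contains at most $m$ of the cells $G_1,\dots,G_{k-1}$. Each cell lies on at most $m$ lines, so at most $k-1$ lines violate the second requirement. As $2(k-1)<2m^3$, a suitable line exists. Select $m$ of its cells other than $G_1,\dots,G_{k-1}$.

\item[2.] Present the next $m$ evaluated vertices to the procedure of Theorem~\ref{thm:online} on these cells. This fixes the display $\pi^k(s)$ when $s$ arrives. Answer the evaluation as described below.

\item[3.] Fix the tree given by Theorem~\ref{thm:online}, and let $G_k$ be the cell at the level provided by part (ii) of that theorem. Define $u$ on $G_k$ to be a pattern not used so far.
\end{description}

After the last stage, define $u$ arbitrarily on the remaining coordinates. This completes a plan. Let $p$ be its orientation. We claim that if $s$ is evaluated in stage $k$, then $p(s)$ is determined by the data available at that moment, so that we can give it as the answer.

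The later choices of $u$ guarantee that $G_k$ and $H_{k+1},\dots,H_K$ are incorrect at $s$. Hence $d\le k$, and $d$ is known. The displays $\pi^1(s),\dots,\pi^k(s)$ and the functions $h_1,\dots,h_k$ are known as well.

Suppose that one of the groups preceding $G_k$ is incorrect at $s$. These groups and their patterns are already fixed, so we know the leading group and the locked coordinates. Exceptions (A), (B) and (C2) can occur only with $j<k$, and the rest of (C) only with $j\le k$. All of them refer to known data.

Otherwise $G_k$ leads and $d=k$. The locked coordinates are again known, although $G_k$ has not yet been chosen. By Theorem~\ref{thm:online}(ii) we will have $\pi^k(s)=-s$ on $G_k$. The group $G_k$ will contain a wrong coordinate $i$, and for it $\pi_i^k(s)=-s_i=u_i$. So exception (A) changes nothing, and every unlocked coordinate has its default value. This proves the claim.

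By Theorem~\ref{thm:plan}, the orientation $p$ is realizable and $G_K$ is correct at its sink. But $G_K$ is incorrect at all $m^4$ evaluated vertices, so none of them is the sink. Finally, for a given large $n$ one can take $m=\Theta((n/\log n)^{1/3})$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{enumerate}
\item A principal pivoting method evaluates one new vertex per pivot, whether it exchanges one pair of variables or a block of them. So Theorem~\ref{thm:main} applies to every deterministic rule whose choices depend only on the signs of the basic variables seen so far. It says nothing about algorithms that read the numerical entries of $M$ and $q$.

\item The P-matrix property and the orientation are both determined by finitely many strict inequalities. The hard instances can therefore be taken to have rational data.

\item The bound remains below the $\Omega(n^2/\log n)$ of \cite{ss04} for abstract orientations. The exponent $4/3$ comes from Section~\ref{sec:share}, where $m^3$ stages of length $m$ share $O(m^3)$ cells. A denser family of stages admitting the rescalings of Theorem~\ref{thm:share} would improve it.

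\item The adversary is adaptive, so the proof does not cover randomized algorithms. The matrices it produces are not symmetric. We leave open whether a superlinear bound holds for randomized algorithms on realizable orientations, or for the orientations of symmetric positive definite matrices.
\end{enumerate}

\end{document}
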